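\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Derivation of the static self-consistent condition in the matrix\\ Bogoliubov-de Gennes systems without inverse scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Takahashi [Prog. Theor. Exp. Phys. \textbf{2016}, 043I01] showed by inverse scattering theory that a static potential solves the gap equation of the matrix Bogoliubov-de Gennes system exactly when it is reflectionless and its bound states have prescribed filling rates. We give a short direct proof. The gap equation says that the Cauchy transform of the occupation-weighted local spectral measure solves the Eilenberger equation. The boundary condition then forces this transform to be $2\theta/\pi-1$ times the diagonal resolvent at energy $m\cos\theta$. Comparing the cuts of the two functions gives the absence of reflection, and comparing their poles gives the filling rates. Necessity and sufficiency are proved for non-symmetric, symmetric, and antisymmetric gap functions. The potential need only be bounded and approach its limits integrably, and infinitely many bound states are allowed.
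\end{abstract}

\section{Introduction}

In the mean-field theory of a fermionic condensate, the quasiparticles obey the Bogoliubov-de Gennes (BdG) equation, and the gap equation builds the order parameter from these same quasiparticles \cite{deGennes}. In one dimension this pair of equations also governs polyacetylene \cite{TLM} and the Gross-Neveu and Nambu-Jona-Lasinio models at large $N$ \cite{DHN,Shei}. Its static solitons are reflectionless potentials. For a one-component order parameter, this was found in Refs.~\cite{DHN,Shei} by varying the energy with respect to the reflection coefficient. Takahashi and Nitta determined the filling rates of multi-soliton states \cite{TN1} and deduced the reflectionless property from the gap equation itself \cite{TN2}.

Takahashi introduced the model with a matrix order parameter in Ref.~\cite{T1} and solved its static problem in Ref.~\cite{T2}. The main result of Ref.~\cite{T2} is that the gap equation holds if and only if the reflection coefficient vanishes and a bound state of energy $m\cos\theta_j$ has filling rate $\theta_j/\pi$. In the antisymmetric case the latter condition applies to the mean filling of a degenerate pair. The proof runs through inverse scattering theory. It constructs the transformation kernel, analyzes degenerate zeros of the scattering matrix, solves the Gelfand-Levitan-Marchenko equation, and derives orthogonality and completeness relations. It then expands the gap equation in the scattering data and isolates the reflection coefficient with an inner-product formula for four eigenfunctions. We know of no other proof for the matrix problem.

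In this paper we prove the same result without these constructions. Let $G$ be the diagonal resolvent, which is the Cauchy transform of the local spectral measure. Let $W$ be the same transform with each state weighted by $2\nu-1$, where $\nu$ is its filling rate. We show that the gap equation is equivalent to the single identity
\begin{align}
W(x,z)=\Bigl(\frac{2\theta}{\pi}-1\Bigr)G(x,z),\qquad z=m\cos\theta. \label{eq:intro}
\end{align}
The self-consistent condition is read off from the singularities of the two sides.

The ingredients have a long history. The Eilenberger equation \cite{Eilenberger} for $G$ was applied to the gap equation by Feinberg and Zee \cite{Feinberg,FZ} and by Ba\c{s}ar and Dunne \cite{BD}, who solved it with an ansatz for $G$. Sums of squared eigenfunctions with poles in the spectral parameter are familiar as Lax matrices of finite-dimensional constrained flows \cite{Moser,AR}, and $W$ is a continuum version of such a sum. The product rule behind this construction is also used in Ref.~\cite{T2}, in its formula for four eigenfunctions. The description of reflectionless operators by the vanishing of the real part of $G$ is standard in spectral theory \cite{BRS,JLP}. The step that we have not found in earlier work is the passage from the gap equation to Eq.~\eqref{eq:intro}, which needs neither an ansatz nor scattering data.

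The paper is arranged as follows. Section~\ref{sec:res} collects the elementary properties of the Jost functions and of $G$. Section~\ref{sec:gap} states the gap equation and the theorem, and proves the theorem in three steps. Section~\ref{sec:sum} is a summary. Appendices~\ref{app:jost}--\ref{app:liou} supply three routine analytic facts. No result of Refs.~\cite{TN1,TN2,T1,T2} is used in the proof.

\section{Diagonal resolvent}\label{sec:res}

\subsection{BdG operator with unitary background}

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices tensored with the $d\times d$ unit matrix $I_d$. A star denotes entrywise complex conjugation, and a scalar added to a matrix is understood as a multiple of the identity. The BdG operator is
\begin{align}
\cL=-\ii\sigma_3\partial_x+V(x),\qquad V=\begin{pmatrix}0&\Delta\\ \Delta^\dagger&0\end{pmatrix}.
\end{align}
Our only assumption is that the $d\times d$ matrix $\Delta(x)$ is bounded and measurable, and that
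\begin{align}
\lim_{x\to\pm\infty}\Delta(x)=m\Delta_\pm,\qquad \int_{\pm x>0}\dd x\,\|\Delta(x)-m\Delta_\pm\|<\infty, \label{eq:bc}
\end{align}
with $m>0$ and $\Delta_\pm$ unitary. Then $\cL$ is self-adjoint on $H^1(\mathbb{R})^{2d}$. We write $V_\pm=V(\pm\infty)$, so that $V_\pm^2=m^2$. The letter $C$ denotes constants depending only on the function $\Delta$.

\subsection{Uniformization variable and Jost functions}

We parametrize the complex energy $z$ and the wavenumber $k$ by $s=\ee^{\ii\theta}$:
\begin{align}
z=\frac m2(s+s^{-1})=m\cos\theta,\qquad k=\frac m2(s-s^{-1})=\ii m\sin\theta.
\end{align}
The half-plane $\im s>0$, or the strip $0<\operatorname{Re}\theta<\pi$, corresponds one-to-one to the $z$-plane cut along $(-\infty,-m]\cup[m,\infty)$. In this region $\im k>0$. A real $s\ne0,\pm1$ labels a point on the upper side of a cut if $|s|>1$, and $s^{-1}$ labels the opposite point on the lower side. Below, ``real $s$'' always excludes $0$ and $\pm1$.

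For $\im s>0$ and for real $s$, the equation $\cL f=zf$ has \emph{unique} $2d\times d$ solutions $f_\pm(x,s)$ such that
\begin{align}
\ee^{\mp\ii kx}f_\pm(x,s)\to p_\pm:=\begin{pmatrix}s^{\pm1}\Delta_\pm\\ I_d\end{pmatrix}\qquad(x\to\pm\infty). \label{eq:jost}
\end{align}
These Jost functions are continuous in $s$ and analytic for $\im s>0$ (Appendix~\ref{app:jost}).

The square matrix $(f_+,f_-)$ is invertible for non-real $z$, since otherwise $\cL$ would have a non-real eigenvalue. It is also invertible for real $s$. Indeed, $w_1^\dagger\sigma_3w_2$ is independent of $x$ for two solutions with the same real energy. Hence $f_\pm^\dagger\sigma_3f_\pm=(s^{\pm2}-1)I_d$, and these two matrices have opposite signs.

\subsection{Diagonal resolvent and reflection coefficient}

We define the $2d\times2d$ matrix $G(x,z)$ by
\begin{align}
G\sigma_3f_\pm=\pm\frac{\ii}{2}f_\pm. \label{eq:G}
\end{align}
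It is meromorphic in the cut plane and continuous up to each side of the cuts, apart from the endpoints $\pm m$. For non-real $z$, the kernel $(\cL-z)^{-1}(x,y)$ is a combination of the columns of $f_+$ for $x>y$ and of $f_-$ for $x<y$, and it jumps by $\ii\sigma_3$ at $x=y$. Thus $G$ is the mean of its two limits on the diagonal, and $G(x,z^*)=G(x,z)^\dagger$. For the uniform potentials $V_\pm$ the diagonal resolvent is
\begin{align}
G_\pm(z)=\frac{z+V_\pm}{2m\sin\theta},\qquad G_\pm\sigma_3p_\pm=\pm\frac{\ii}{2}p_\pm. \label{eq:G0}
\end{align}

For real $s$, let $Y=\bigl(f_-(x,s^{-1})\Delta_-^\dagger,\ sf_-(x,s)\bigr)$. Evaluation at $x=-\infty$ gives $Y^\dagger\sigma_3Y=(s^2-1)\sigma_3$, so $Y$ is invertible. The reflection coefficient is defined by
\begin{align}
f_+\Delta_+^\dagger=Y\begin{pmatrix}A\\B\end{pmatrix},\qquad R(s)=BA^{-1},
\end{align}
where $A$ is invertible because $(f_+,f_-)$ is. By Eq.~\eqref{eq:G}, $Y^{-1}G\sigma_3Y$ acts as $\ii/2$ on $\binom{I_d}{R}$ and as $-\ii/2$ on $\binom{0}{I_d}$. Since $Y^{-1}=\sigma_3Y^\dagger\sigma_3/(s^2-1)$, we obtain
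\begin{align}
G=\frac{\ii}{2(s^2-1)}\,Y\begin{pmatrix}I_d&0\\2R&I_d\end{pmatrix}Y^\dagger. \label{eq:GR}
\end{align}
The value on the opposite side of the cut is $G^\dagger$. In particular, at any fixed $x$,
\begin{align}
R(s)=0\quad\Longleftrightarrow\quad G+G^\dagger=0. \label{eq:refl}
\end{align}

\subsection{Local spectral measure}

We use the following standard form of the spectral theorem \cite{Weidmann,CG}. The spectral projection of $\cL$ onto a bounded interval $E$ has a continuous kernel. Its value $\rho_x(E)$ at $(x,x)$ defines a positive matrix measure, and
\begin{align}
G(x,z)=Q(x)+\int\Bigl(\frac1{\epsilon-z}-\frac{\epsilon}{1+\epsilon^2}\Bigr)\rho_x(\dd\epsilon),\qquad Q=Q^\dagger. \label{eq:herglotz}
\end{align}
Physically, $\rho_x(E)$ is the sum of $w(x)w(x)^\dagger$ over the orthonormal eigenstates with energy in $E$.

Let $h_1,h_2,\dots$ be any orthonormal basis of bound states, with energies $\epsilon_j$. The analytic properties of $G$ and Stieltjes inversion give
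\begin{align}
\rho_x=\sum_jh_jh_j^\dagger\,\delta_{\epsilon_j}+\varrho(x,\epsilon)\,\dd\epsilon,\qquad
\varrho=\frac{G(x,\epsilon+\ii0)-G(x,\epsilon-\ii0)}{2\pi\ii}\quad(|\epsilon|>m), \label{eq:rho}
\end{align}
with $\varrho=0$ for $|\epsilon|\le m$. The $\epsilon_j$ lie in $[-m,m]$ and can accumulate only at $\pm m$. We write $\epsilon_j=m\cos\theta_j$ with $0\le\theta_j\le\pi$. By Eq.~\eqref{eq:GR},
\begin{align*}
\varrho\,\dd\epsilon=\frac{m\,\dd s}{4\pi s^2}\,Y\begin{pmatrix}I_d&R^\dagger\\R&I_d\end{pmatrix}Y^\dagger\qquad(|s|>1).
\end{align*}
This is the sum over orthonormal scattering states used in Ref.~\cite{T2}, with $s$ and $s^{-1}$ taken together. For the uniform potentials, the measures are
\begin{align}
\rho_\pm(\dd\epsilon)=\sgn\epsilon\,\frac{\epsilon+V_\pm}{2\pi\sqrt{\epsilon^2-m^2}}\,\dd\epsilon\qquad(|\epsilon|>m). \label{eq:rho0}
\end{align}

Appendix~\ref{app:weyl} shows that, for every bounded interval $E$,
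\begin{align}
\|\rho_x(E)-\rho_\pm(E)\|\le C(1+|E|)^{2/3}\ \text{ for all }x,\qquad \lim_{x\to\pm\infty}\rho_x(E)=\rho_\pm(E). \label{eq:weyl}
\end{align}
It also derives the consequence
\begin{align}
\|G(x,z)-G_\pm(z)\|\le C\,\frac{(1+|z|)^{2/3}}{|\im z|}. \label{eq:Gbound}
\end{align}

\subsection{Eilenberger equation}

For a $2d\times2d$ matrix function $X(x)$, put
\begin{align}
\cD_zX:=-\ii\partial_xX-\sigma_3(z-V)X+X(z-V)\sigma_3.
\end{align}
The equation $\cD_zX=0$ is the Eilenberger equation. If $\cL w=zw$, that is, $\partial_xw=\ii\sigma_3(z-V)w$, the product rule gives
\begin{align}
(\cL-z)(X\sigma_3w)=\sigma_3(\cD_zX)\sigma_3w. \label{eq:map}
\end{align}
Thus $\cD_zX=0$ means that $X\sigma_3$ maps solutions to solutions. Equation~\eqref{eq:G} therefore gives $\cD_zG=0$, and hence $\cD_\epsilon\varrho(\cdot,\epsilon)=0$. The product rule also gives $\cD_{\epsilon_j}(h_jh_j^\dagger)=0$.

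The definition shows that $\cD_z=\cD_\epsilon+(\epsilon-z)[\sigma_3,\,\cdot\,]$. We obtain the two identities on which the proof rests:
\begin{align}
\cD_z\frac{X}{\epsilon-z}=[\sigma_3,X]\quad\text{if }\cD_\epsilon X=0,\qquad\qquad \cD_zI_{2d}=[\sigma_3,V]. \label{eq:key}
\end{align}

\section{Gap equation}\label{sec:gap}

\subsection{Gap equation and self-consistent condition}

The scattering states are filled at negative energy and empty at positive energy, and $h_j$ has filling rate $\nu_j\in[0,1]$. Weighting each state by $2\nu-1$ turns $\rho_x$ into
\begin{align}
\mu_x=\sum_j(2\nu_j-1)h_jh_j^\dagger\,\delta_{\epsilon_j}-\sgn\epsilon\;\varrho(x,\epsilon)\,\dd\epsilon. \label{eq:mu}
\end{align}
For an energy cutoff $\Lambda>m$, define
\begin{align}
\Xi_\Lambda(x)=\int_{-\Lambda}^{\Lambda}\mu_x(\dd\epsilon)+\frac{V(x)}{g},\qquad
\frac1g=\int_{m<|\epsilon|<\Lambda}\frac{\dd\epsilon}{2\pi\sqrt{\epsilon^2-m^2}}. \label{eq:Xi}
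\end{align}
The second relation is the gap equation of the uniform system. It reads $\Lambda=m\cosh(\pi/g)$, which corresponds to the cutoff $s_c=\ee^{\pi/g}$ of Ref.~\cite{T2}. The gap equation of that paper is
\begin{align}
\lim_{\Lambda\to\infty}\,[\sigma_3,\ \Xi_\Lambda+\tau\Xi_\Lambda^*\tau]=0. \label{eq:gap}
\end{align}
Here $\tau=0$ in the non-symmetric case, $\tau=\sigma_1$ in the symmetric case $\Delta=\Delta^T$, and $\tau=\sigma_2$ in the antisymmetric case $\Delta=-\Delta^T$. For $\tau=0$ and eigenstates $\binom uv$, its upper right block is the familiar $-\Delta/g=\sum(2\nu-1)uv^\dagger$.

We take the limit in the sense of distributions in $x$, in which it turns out always to exist. Locally uniform or local $L^1$ convergence implies convergence in this sense. Conversely, the solutions found below satisfy Eq.~\eqref{eq:gap} with uniform convergence (Appendix~\ref{app:liou}).

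For $\tau=\sigma_1$ or $\sigma_2$ we have $\tau V^*\tau=V$ and $\tau\sigma_3\tau=-\sigma_3$, so the antiunitary map $\mathcal{T}w=\tau w^*$ commutes with $\cL$. Its square is $+1$ for $\sigma_1$ and $-1$ for $\sigma_2$. As in Ref.~\cite{T2}, we therefore choose the bound states so that $\mathcal{T}h_j\propto h_j$ in the symmetric case, and $\mathcal{T}h_{2j-1}\propto h_{2j}$ in the antisymmetric case.

\begin{theorem}
Under the assumption \eqref{eq:bc}, the gap equation \eqref{eq:gap} holds if and only if
\begin{align}
R(s)=0\quad\text{for all real }s \label{eq:res1}
\end{align}
and, for all $j$,
\begin{alignat}{2}
\nu_j&=\theta_j/\pi&\qquad&\text{(non-symmetric and symmetric cases)}, \label{eq:res2}\\
\nu_{2j-1}+\nu_{2j}&=2\theta_{2j}/\pi&&\text{(antisymmetric case)}. \label{eq:res3}
\end{alignat}
\end{theorem}

\subsection{Proof of the self-consistent condition}\label{subsec:proof}

We first treat $\tau=0$. Put $\chi(z)=2\theta/\pi-1$. There are three steps:
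\begin{enumerate}[(I)]
\item The gap equation is the Eilenberger equation for the Cauchy transform $W$ of $\mu_x$.
\item This equation holds if and only if $W=\chi G$.
\item $W=\chi G$ holds if and only if Eqs.~\eqref{eq:res1} and \eqref{eq:res2} hold.
\end{enumerate}

\medskip
\textit{\underline{Step (I):}} For non-real $z$, define
\begin{align}
W_\Lambda(x,z)=\int_{-\Lambda}^{\Lambda}\frac{\mu_x(\dd\epsilon)}{\epsilon-z}+\frac1g.
\end{align}
Applying Eq.~\eqref{eq:key} to each term,\footnote{Termwise differentiation is legitimate. Each term $X$ of Eq.~\eqref{eq:mu} solves $\cD_\epsilon X=0$, so for bounded $x$ and $|\epsilon|\le\Lambda$, both $X(x)$ and $\partial_xX(x)$ are bounded by a fixed multiple of $\|X(0)\|$. These bounds are summable because $\rho_0$ is locally finite. In particular, $W_\Lambda$ is continuous in $x$.} we get
\begin{align}
\cD_zW_\Lambda=[\sigma_3,\Xi_\Lambda]. \label{eq:DW}
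\end{align}

It remains to remove the cutoff. For the uniform potentials, $\mu_x$ is $\mu_\pm=-\sgn\epsilon\;\rho_\pm$. In Eq.~\eqref{eq:rho0}, write $\epsilon+V_\pm=(\epsilon-z)+(z+V_\pm)$. The first part cancels $1/g$ exactly. With $|\epsilon|=m\cosh t$, the second part tends to
\begin{align}
\frac{z+V_\pm}{2\pi m}\int_0^\infty\dd t\,\Bigl(\frac1{\cosh t+\cos\theta}-\frac1{\cosh t-\cos\theta}\Bigr)
=\frac{z+V_\pm}{2\pi m}\,\frac{\theta-(\pi-\theta)}{\sin\theta}=\chi G_\pm.
\end{align}

For a general potential, let $n_\pm(x,\epsilon)=\int_0^\epsilon(\mu_x-\mu_\pm)$. By Eq.~\eqref{eq:weyl}, $\|n_\pm\|\le C(1+|\epsilon|)^{2/3}$, and $n_\pm\to0$ as $x\to\pm\infty$ at fixed $\epsilon$. The bound states are included in these statements, since $\sum_j|h_j(x)|^2=\operatorname{tr}\rho_x([-m,m])$ is bounded and tends to zero. Integration by parts now shows that $W_\Lambda$ converges, uniformly in $x$, to
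\begin{align}
W(x,z)=\chi G_\pm+\int_{-\infty}^\infty\dd\epsilon\,\frac{n_\pm(x,\epsilon)}{(\epsilon-z)^2}. \label{eq:W}
\end{align}
By dominated convergence,
\begin{align}
W(x,z)\to\chi G_\pm\qquad(x\to\pm\infty). \label{eq:Wlim}
\end{align}
By Eq.~\eqref{eq:DW}, $[\sigma_3,\Xi_\Lambda]$ converges to $\cD_zW$ as a distribution. Hence, for each non-real $z$, the gap equation is equivalent to $\cD_zW=0$.

\medskip
\textit{\underline{Step (II):}} Suppose that $\cD_zW=0$. Since $W$ is continuous in $x$, this equation makes it locally Lipschitz. By Eq.~\eqref{eq:map}, $W\sigma_3f_\pm$ is then a solution at energy $z$. Equations~\eqref{eq:jost}, \eqref{eq:G0}, and \eqref{eq:Wlim} give its asymptotic form:
\begin{align}
\ee^{\mp\ii kx}\,W\sigma_3f_\pm\to\chi G_\pm\sigma_3p_\pm=\pm\frac{\ii}{2}\chi\,p_\pm\qquad(x\to\pm\infty).
\end{align}
By the uniqueness of the Jost functions, $W\sigma_3f_\pm=\pm\frac{\ii}{2}\chi f_\pm$. Comparison with the definition \eqref{eq:G} gives $W=\chi G$. The converse follows from $\cD_zG=0$.

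\medskip
\textit{\underline{Step (III):}} Fix $x$, and let us find the singularities of $D(z):=W-\chi G$. The function $W$ has a representation of the form \eqref{eq:herglotz} with $\mu_x$ in place of $\rho_x$, because the subtracted term there does not depend on $z$.

On the half-line $\pm\epsilon>m$ the measure $\mu_x\pm\rho_x$ vanishes, so $W\pm G$ is analytic across it. On either side of this half-line, $\chi\pm1=\frac{2}{\ii\pi}\log|s|$, which changes sign under $s\to s^{-1}$. Writing $D=(W\pm G)-(\chi\pm1)G$, we find the jump across the cuts:
\begin{align}
D\big|_{s}-D\big|_{s^{-1}}=\frac{2\ii}{\pi}\log|s|\;(G+G^\dagger). \label{eq:jump}
\end{align}
For $\epsilon\in[-m,m]$, the atoms of $\mu_x$ and $\rho_x$ give
\begin{align}
\lim_{y\to+0}(-\ii y)\,D(\epsilon+\ii y)=2\sum_{j:\,\epsilon_j=\epsilon}\Bigl(\nu_j-\frac{\theta_j}{\pi}\Bigr)h_j(x)h_j(x)^\dagger. \label{eq:pole}
\end{align}

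Suppose that $D=0$. Then Eqs.~\eqref{eq:jump} and \eqref{eq:refl} give $R=0$. The vectors $h_j(x)$ in Eq.~\eqref{eq:pole} are linearly independent, being the values of independent solutions of one first-order system. Hence $\nu_j=\theta_j/\pi$.

Conversely, suppose that $R=0$ and $\nu_j=\theta_j/\pi$ for all $j$. Then the jump vanishes, and $D$ is analytic across the cuts by Morera's theorem. In $(-m,m)$ it has at most simple poles, whose residues vanish by Eq.~\eqref{eq:pole}. Thus $D$ is analytic except possibly at $\pm m$.

Equation~\eqref{eq:W} and the elementary bound \eqref{eq:int} show that $W-\chi G_-$ obeys the same estimate as $G-G_-$ in Eq.~\eqref{eq:Gbound}. Since $|\chi|\le C\log(2+|z|)$,
\begin{align}
\|D(z)\|\le C\,\frac{(1+|z|)^{3/4}}{|\im z|}. \label{eq:Dbound}
\end{align}
Such a function has at most simple poles at $\pm m$ and vanishes at infinity (Appendix~\ref{app:liou}). The two residues vanish, again by Eq.~\eqref{eq:pole}. Liouville's theorem gives $D=0$, and the case $\tau=0$ is proved.

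\subsection{Symmetric and antisymmetric cases}

Since $\mathcal{T}$ commutes with $\cL$, we have $\tau\varrho^*\tau=\varrho$. We also have $\tau V^*\tau=V$ and $\tau(h_jh_j^\dagger)^*\tau=(\mathcal{T}h_j)(\mathcal{T}h_j)^\dagger$.

In the symmetric case it follows that $\tau\Xi_\Lambda^*\tau=\Xi_\Lambda$, and Subsec.~\ref{subsec:proof} applies unchanged. In the antisymmetric case, $\frac12(\Xi_\Lambda+\tau\Xi_\Lambda^*\tau)$ is $\Xi_\Lambda$ with both $\nu_{2j-1}$ and $\nu_{2j}$ replaced by their mean. Applying Subsec.~\ref{subsec:proof} to these filling rates gives Eqs.~\eqref{eq:res1} and \eqref{eq:res3}. This completes the proof of the theorem. \qed

\section{Summary and perspective}\label{sec:sum}

We have shown that the gap equation of the matrix BdG system is equivalent to $W=\chi G$, and have obtained the self-consistent condition of Ref.~\cite{T2} from this identity. The function $\chi$ is fixed by the uniform background. Its value at a bound-state energy determines the filling rate, and its imaginary part on the continuum forbids reflection. Different bound-state energies appear as different poles, so degenerate levels and levels with equal decay rates need no separate treatment. The explicit formulae for reflectionless potentials, which can be found in Ref.~\cite{T2}, are not needed and have not been rederived here.

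The identity \eqref{eq:DW} uses neither the boundary condition nor the special occupation of the scattering states. It may therefore be useful for modulated backgrounds, where the related Peierls problem is known to lead to finite-gap potentials \cite{Belokolos,BDK}. We have not examined this extension.

\appendix

\section{Existence and uniqueness of the Jost functions}\label{app:jost}

We treat $f_+$; the case of $f_-$ is its mirror image. Let $M=\ii\sigma_3(z-V_+)$. Then $M^2=-k^2\ne0$ and $Mp_+=\ii kp_+$. The matrix $\ii k-M$ is diagonalizable with eigenvalues $0$ and $2\ii k$. Hence $\ee^{(\ii k-M)t}$ is bounded for $t\ge0$, locally uniformly in $s$.

By variation of constants, $\ee^{\ii kx}\phi(x)$ is a solution with $\phi(+\infty)=p_+$ if and only if $\phi$ is bounded near $+\infty$ and
\begin{align}
\phi(x)=p_++\ii\int_x^\infty\dd y\;\ee^{(\ii k-M)(y-x)}\sigma_3\,[V(y)-V_+]\,\phi(y).
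\end{align}
The $n$th iterate of this Volterra operator is bounded by $\bigl(c\int_x^\infty\|V-V_+\|\bigr)^n/n!$, with $c$ locally bounded in $s$. This gives existence, uniqueness, continuity, and analyticity. The same argument with $p_+$ replaced by $0$ shows that a solution with $\phi(+\infty)=0$ vanishes.

\section{Estimates of the local spectral measure}\label{app:weyl}

Let $v=\sup\|V\|$ and $z=t+\ii y$ with $y\ge4v$. The resolvent of $-\ii\sigma_3\partial_x$ has the kernel
\begin{align*}
\tfrac{\ii}{2}\,[1+\sigma_3\sgn(x-x')]\,\ee^{\ii z|x-x'|},
\end{align*}
whose norm is $\ee^{-y|x-x'|}$. In the Born series for $(\cL-z)^{-1}$, the term of order $n\ge1$ therefore has a continuous kernel bounded by $(2v/y)^n$. Summing the series, and using dominated convergence in each term, we get
\begin{align}
\Bigl\|G(x,z)-\frac{\ii}{2}\Bigr\|\le\frac{4v}{y},\qquad \lim_{x\to\pm\infty}G(x,z)=G_\pm(z). \label{eq:born}
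\end{align}
With the Poisson kernel $P_y(u)=y/[\pi(u^2+y^2)]$, the imaginary part of Eq.~\eqref{eq:herglotz} becomes
\begin{align}
\int P_y(t-\epsilon)\,\rho_x(\dd\epsilon)=\frac1{2\pi}+O(1/y), \label{eq:poisson}
\end{align}
uniformly in $x$ and $t$. Taking $y=4v$ and using positivity gives $\|\rho_x([t,t+1])\|\le C$.

Let $E$ be an interval of length $\ell\ge1$. Integrating Eq.~\eqref{eq:poisson} over $t\in E$ gives
\begin{align*}
\int\dd u\,P_y(u)\,\rho_x(E-u)=\frac{\ell}{2\pi}+O(\ell/y).
\end{align*}
The bound on unit intervals gives $\|\rho_x(E-u)-\rho_x(E)\|\le C\min(1+|u|,\ell)\le C\sqrt{\ell(1+|u|)}$. Hence $\rho_x(E)=\ell/2\pi+O(\ell/y+\sqrt{\ell y})$, and the choice $y=4v\ell^{1/3}$ makes the error $O(\ell^{2/3})$. The same estimate holds for $\rho_\pm$, which proves the first part of Eq.~\eqref{eq:weyl}.

By Helly's theorem, every sequence $x\to\pm\infty$ has a subsequence along which $\rho_x$ converges vaguely. The bound on unit intervals lets us pass to the limit in the Poisson integral. By Eq.~\eqref{eq:born}, the limit measure and $\rho_\pm$ have the same Poisson integral for $y\ge4v$. By harmonicity this holds for all $y>0$, so the two measures coincide. Since $\rho_\pm$ has no atoms, the second part of Eq.~\eqref{eq:weyl} follows.

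Finally, integration by parts in Eq.~\eqref{eq:herglotz} gives
\begin{align*}
G-G_\pm=\text{const}+\int\dd\epsilon\,\frac{N_\pm(\epsilon)}{(\epsilon-z)^2},\qquad N_\pm(\epsilon)=\int_0^\epsilon(\rho_x-\rho_\pm).
\end{align*}
From $(1+|\epsilon|)^{2/3}\le(1+|z|)^{2/3}+|\epsilon-z|^{2/3}$ we have
\begin{align}
\int\dd\epsilon\,\frac{(1+|\epsilon|)^{2/3}}{|\epsilon-z|^2}\le C\,\frac{(1+|z|)^{2/3}}{|\im z|}. \label{eq:int}
\end{align}
Letting $z\to\ii\infty$ and using Eq.~\eqref{eq:born} shows that the constant is zero. This proves Eq.~\eqref{eq:Gbound}.

\section{Behavior at the band edges and at infinity}\label{app:liou}

We use a classical device. Let $a$ be real, and let $F=\sum_nc_n(z-a)^n$ be analytic in an annulus containing the circle $|z-a|=r$. Suppose that $|\im z|\,\|F\|\le K(r)$ on this circle. There $|(z-a)^2-r^2|=2r|\im z|$, so Cauchy's estimate for $[(z-a)^2-r^2]F$ gives
\begin{align}
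\|c_{n-2}-r^2c_n\|\le2K(r)\,r^{1-n}. \label{eq:laurent}
\end{align}
Take $F=D$ and use Eq.~\eqref{eq:Dbound}. For $a=\pm m$ and $r\to0$, $K$ stays bounded, so $c_{n-2}=0$ for $n\le0$. Thus the poles are at most simple. For $a=0$ and $r\to\infty$, we have $K=O(r^{3/4})$, and dividing by $r^2$ gives $c_n=0$ for $n\ge0$. Thus $D$ vanishes at infinity, as required in Step (III).

The same device justifies the remark on uniform convergence after Eq.~\eqref{eq:gap}, which is not used in the proof. If $R=0$, then $G$, $G_-$, and $k$ all change sign across the cuts, so $F=k(G-G_-)$ is analytic for $|z|>m$. By Eqs.~\eqref{eq:Gbound} and \eqref{eq:laurent}, its Laurent series has no positive powers. The maximum principle for $(1-4m^2/z^2)F$ in $|z|\ge2m$ then gives $F=c_0(x)+O(1/z)$, uniformly in $x$.

Inserting this in Eq.~\eqref{eq:rho} shows that $\Xi_\Lambda$ is the sum of $g^{-1}(V-V_-+2\ii c_0)$ and a uniformly convergent term. Now $[\sigma_3,\Xi_\Lambda]$ converges as a distribution while $g^{-1}\to\infty$, so $V-V_-+2\ii c_0$ commutes with $\sigma_3$ almost everywhere. Hence the convergence in Eq.~\eqref{eq:gap} is uniform outside a null set of $x$, which is empty if $\Delta$ is continuous.

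\end{document}
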